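\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\hess}[1]{\operatorname{Hess}_{x_{#1}}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Multi-marginal Monge solutions by exchanging one coordinate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Pass's theorem on uniqueness and Monge solutions in multi-marginal optimal transportation. It uses no duality, only calculus and the fact that exchanging one coordinate between two points of an optimal support cannot lower their total cost. The 2010 statement of the theorem omits a convexity hypothesis, which its proof uses and which later statements include. We show by example that the theorem is false without it.
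\end{abstract}

\section{Introduction}

Let $\mu_1,\dots,\mu_m$ be Borel probability measures on smooth $n$-dimensional manifolds $M_1,\dots,M_m$, and let $c$ be a real valued cost function on $M=M_1\times\dots\times M_m$. In Monge's problem one looks for measurable maps $G_i:M_1\to M_i$ with push-forwards $G_{i\#}\mu_1=\mu_i$ which minimize
\begin{equation*}
\int_{M_1}c(x_1,G_2(x_1),\dots,G_m(x_1))\,d\mu_1. \tag{\textbf{M}}
\end{equation*}
In Kantorovich's problem one looks for a probability measure $\mu$ on $M$ with marginals $\mu_1,\dots,\mu_m$ which minimizes
\begin{equation*}
C(\mu)=\int_M c\,d\mu. \tag{\textbf{K}}
\end{equation*}
The competitors in \textbf{M} correspond to those competitors in \textbf{K} which live on a graph over $M_1$. The basic question is whether the solutions of \textbf{K} are of this kind.

For $m=2$ they are, provided that $c$ is twisted and $\mu_1$ is sufficiently regular \cite{B,GM,L}. For $m\geq3$, positive answers were given by Gangbo and \'Swi\c ech for the quadratic cost \cite{GS}, by Heinich for strictly concave functions of the sum \cite{H}, and by Carlier for a class of costs in dimension one \cite{C}. Pass \cite{P0,P1} then found a criterion for general costs, whose main requirement is that a tensor $T$, built from the second derivatives of $c$, be negative definite. His proof starts from Kellerer's duality theorem \cite{K} and constructs $c$-conjugate potentials. It then uses their semi-concavity, the size of their singular sets, a measurable selection of supergradients, and second derivatives which exist only almost everywhere. Kim and Pass \cite{KP} later derived the result from a more general condition, twist on splitting sets; to verify that condition they return to the same potentials and the same calculation.

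The purpose of this note is to prove the theorem without any of these tools. Optimality enters only through one inequality: exchanging the $i$th coordinates of two points in the support of a solution cannot lower their total cost. For $i=1$, this inequality shows that $D_{x_1}c$ is constant on almost every fibre of the support over $M_1$. For two distinct points of such a fibre, we show that the effects of the exchanges $i=2,\dots,m-1$ add up to a negative number when $T<0$. So the fibre has at most one point.

The statement needs one correction. The proof of \cite[Theorem 3.1]{P0} solves the equation $D_{x_1}c=p$ for $x_m$ while $(x_2,\dots,x_{m-1})$ runs along a geodesic. The hypotheses listed there make such a solution unique, but do not make it exist. Existence is a convexity condition on the domains. It appears among the hypotheses in the later accounts \cite[Section 4]{KP} and \cite[Section 2.2.1]{P3}, both of which attribute it to \cite{P1}. We prove the theorem in that form. This cannot be avoided: Example \ref{counter} satisfies every hypothesis printed in \cite[Theorem 3.1]{P0} and violates the conclusion.

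Several ingredients are borrowed. The exchange inequality is the $c$-monotonicity with which Pass studied the local structure of solutions \cite{P2}. Champion and De Pascale \cite{CD} obtained optimal maps directly from $c$-monotonicity when $m=2$; our Lemma \ref{fibre} is in the same spirit, and is a version of Zaj\'{\i}\v cek's theorem on monotone operators \cite{Z}. Injectivity of $D_{x_1}c$ on the fibres of sets which are $c$-monotone of order two was considered in \cite[Section 5]{KP}, for costs given by infimal convolution. The curve $\gamma$ in our main proof, and the differentiation along it which produces $T$, come from \cite{P0}. The new step is to replace the potentials in that calculation by the cost itself, with all variables but one frozen at either endpoint of $\gamma$, and to subtract the two results.

Section 2 contains the two lemmas on optimal supports and the definitions. The theorem is proved in Section 3. The examples in Section 4 concern the convexity condition.

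\section{Preliminaries and definitions}

Manifolds are second countable and without boundary. We assume that $c\in C^2(M)$ is bounded, and that $M_i$ carries a Riemannian metric for each $i$ in $I=\{2,\dots,m-1\}$. This covers the setting of \cite{P0}, where $c$ is $C^2$ on a product of compact closures. We write $D_{x_i}c$ for the differential in $x_i$ and, when $i\in I$, $\hess{i}c$ for the Riemannian Hessian in $x_i$. For $i\ne j$, the mixed derivative $D^2_{x_ix_j}c$ is viewed either as a bi-linear form or as a map $T_{x_j}M_j\to T^*_{x_i}M_i$. The projection of $M$ to $M_1$ is $\pi_1$.

For $a\in M$ and $s\in M_i$, let $a^i(s)$ be the point obtained from $a$ by changing its $i$th coordinate to $s$. Exchanging the $i$th coordinates of $a,b\in M$ changes their total cost by
\[
\Delta_i(a,b)=c(a^i(b_i))+c(b^i(a_i))-c(a)-c(b).
\]
The first lemma is well known \cite[Lemma 2.2]{P2}.

\begin{lemma}\label{swap}
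If $\mu$ solves \textbf{K}, then $\Delta_i(a,b)\geq0$ for all $a,b\in\spt\mu$ and all $i$.
\end{lemma}

\begin{proof}
Draw two points $a,b$ independently with law $\mu$, and exchange their $i$th coordinates if $\Delta_i(a,b)<0$. Let $\mu'$ be the average of the laws of the two resulting points. For every $j$ the unordered pair of $j$th coordinates is unchanged, so $\mu'$ has the same marginals as $\mu$. Hence
\[
0\leq C(\mu')-C(\mu)=\frac12\int\min(\Delta_i,0)\,d(\mu\otimes\mu).
\]
The open set $\{\Delta_i<0\}$ is therefore $\mu\otimes\mu$-null, and misses $\spt\mu\times\spt\mu$.
\end{proof}

\begin{lemma}\label{fibre}
Let $\mu$ solve \textbf{K}. There is a Borel set $N\subseteq M_1$ of Hausdorff dimension at most $n-1$ such that $D_{x_1}c(a)=D_{x_1}c(b)$ whenever $a,b\in\spt\mu$ and $a_1=b_1\notin N$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of pairs $(a,b)\in(\spt\mu)^2$ with $a_1=b_1$ and $D_{x_1}c(a)\neq D_{x_1}c(b)$, and let $N$ be its image under $(a,b)\mapsto a_1$. As $Z$ is locally closed, it is $\sigma$-compact, and so is $N$. By second countability it is enough to show that every $(a,b)\in Z$ has a neighbourhood in $Z$ whose image has dimension at most $n-1$.

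In a chart around $a_1$, put $v=D_{x_1}c(a)-D_{x_1}c(b)\neq0$. Choose neighbourhoods $B\times U$ of $a$ and $B\times W$ of $b$, with $B\subseteq M_1$ a coordinate ball, such that
\[
|D_{x_1}c(x,u)-D_{x_1}c(x,w)-v|\leq\tfrac12|v|\qquad(x\in B,\ u\in U,\ w\in W).
\]
Let $E$ be the set of $x\in B$ for which both $\{x\}\times U$ and $\{x\}\times W$ meet $\spt\mu$. Given $x,x'\in E$, take $(x,u),(x',w)\in\spt\mu$ with $u\in U$ and $w\in W$, and put $\varphi=c(\cdot,u)-c(\cdot,w)$. Lemma \ref{swap} with $i=1$ and the mean value theorem give
\[
0\leq\varphi(x')-\varphi(x)\leq v\cdot(x'-x)+\tfrac12|v||x'-x|.
\]
Since $x$ and $x'$ can be interchanged, $|v\cdot(x'-x)|\leq\frac12|v||x'-x|$. Thus $E$ is a Lipschitz graph over a subset of the hyperplane $v^\perp$, and has dimension at most $n-1$.
\end{proof}

We next recall Pass's conditions.

\begin{definition}
The cost is \emph{$(1,m)$-twisted} if $D_{x_1}c$ is an injective function of $x_m$ whenever the other variables are fixed. It is \emph{$(1,m)$-non-degenerate} if $D^2_{x_1x_m}c$ is invertible at every point of $M$.
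\end{definition}

\begin{definition}
Let $c$ be $(1,m)$-non-degenerate. Given $y\in M$, and points $y(i)\in M$ with $i$th coordinate $y_i$ for $i\in I$, the \emph{tensor} $T=T_{y,y(2),\dots,y(m-1)}$ acts on $\xi\in\prod_{i\in I}T_{y_i}M_i$ by
\begin{align*}
T\langle\xi,\xi\rangle={}&\sum_{i\in I}\big[\hess{i}c(y(i))-\hess{i}c(y)\big]\langle\xi_i,\xi_i\rangle
-\sum_{\substack{i,j\in I\\ i\neq j}}D^2_{x_ix_j}c(y)\langle\xi_i,\xi_j\rangle\\
&+\sum_{i,j\in I}\big(D^2_{x_ix_m}c\,(D^2_{x_1x_m}c)^{-1}D^2_{x_1x_j}c\big)(y)\langle\xi_i,\xi_j\rangle .
\end{align*}
\end{definition}

\begin{definition}
For $x_1\in M_1$ and $p\in T^*_{x_1}M_1$, put
\[
Y_{x_1,p}=\{(x_i)_{i\in I}: D_{x_1}c(x_1,\dots,x_m)=p\text{ for some }x_m\in M_m\}.
\]
We call this set \emph{geodesically convex} if any two of its points are joined within it by some geodesic of the product $\prod_{i\in I}M_i$, not necessarily a minimizing one.
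\end{definition}

\section{Monge solutions}

Conditions 1--4 below are those of \cite[Theorem 3.1]{P0}, except that we do not need the points $y(i)$ to range over the closure of $M$. Condition 5 is the convexity condition discussed in the introduction.

\begin{theorem}[Pass]\label{main}
Assume the following.
\begin{enumerate}
\item The cost is $(1,m)$-non-degenerate.
\item The cost is $(1,m)$-twisted.
\item Every tensor $T_{y,y(2),\dots,y(m-1)}$ is negative definite.
\item Sets of Hausdorff dimension at most $n-1$ are $\mu_1$-null.
\item Every set $Y_{x_1,p}$ is geodesically convex.
\end{enumerate}
Then each solution $\mu$ of \textbf{K} gives full mass to the graph of a Borel map $G=(G_2,\dots,G_m):M_1\to M_2\times\dots\times M_m$.
\end{theorem}

\begin{proof}
The set $N$ of Lemma \ref{fibre} is $\mu_1$-null. We claim that $\spt\mu$ has at most one point over each $x_1\notin N$. Suppose that it has two, $a\neq b$, and put $p=D_{x_1}c(a)=D_{x_1}c(b)$.

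Join $(a_i)_{i\in I}$ to $(b_i)_{i\in I}$ by a geodesic $(\gamma_i(t))_{i\in I}$, $0\leq t\leq1$, in $Y_{x_1,p}$. By the twist condition its endpoints are distinct, so its velocity $\xi=(\dot\gamma_i)_{i\in I}$ never vanishes. Also by the twist condition, exactly one $\gamma_m(t)\in M_m$ makes the point $\gamma(t)=(x_1,\gamma_2(t),\dots,\gamma_m(t))$ satisfy $D_{x_1}c(\gamma(t))=p$. In particular $\gamma(0)=a$ and $\gamma(1)=b$. Being unique, $\gamma_m$ agrees with the local solutions given by non-degeneracy and the implicit function theorem. Hence it is $C^1$, and
\begin{equation}\label{ift}
\dot\gamma_m=-(D^2_{x_1x_m}c)^{-1}\sum_{j\in I}D^2_{x_1x_j}c\;\dot\gamma_j .
\end{equation}

For $w=a$ and for $w=b$, define
\[
f_w(t)=\sum_{i\in I}\Big[D_{x_i}c\big(w^i(\gamma_i(t))\big)-D_{x_i}c\big(\gamma(t)\big)\Big]\langle\dot\gamma_i(t)\rangle .
\]
As $\gamma_i$ is a geodesic for each $i\in I$, the chain rule gives
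\begin{align*}
f_w'={}&\sum_{i\in I}\big[\hess{i}c(w^i(\gamma_i))-\hess{i}c(\gamma)\big]\langle\dot\gamma_i,\dot\gamma_i\rangle\\
&-\sum_{\substack{i,j\in I\\ i\neq j}}D^2_{x_ix_j}c(\gamma)\langle\dot\gamma_i,\dot\gamma_j\rangle
-\sum_{i\in I}D^2_{x_ix_m}c(\gamma)\langle\dot\gamma_i,\dot\gamma_m\rangle .
\end{align*}
By \eqref{ift}, this is $T\langle\xi,\xi\rangle$ for $y=\gamma(t)$ and $y(i)=w^i(\gamma_i(t))$. So $f_a$ and $f_b$ are strictly decreasing. Since $f_a(0)=0$ and $f_b(1)=0$, we have $f_a<0<f_b$ on $(0,1)$. The terms $D_{x_i}c(\gamma(t))$ cancel in $f_a-f_b$, and therefore
\[
0>\int_0^1(f_a-f_b)\,dt
=\sum_{i\in I}\Big[c\big(a^i(\gamma_i(t))\big)-c\big(b^i(\gamma_i(t))\big)\Big]_{t=0}^{t=1}
=\sum_{i\in I}\Delta_i(a,b).
\]
This contradicts Lemma \ref{swap} and proves the claim.

Thus, over the set $\pi_1(\spt\mu)\setminus N$ of full $\mu_1$-measure, $\spt\mu$ is the graph of a map $G$. The preimage under $G$ of a closed set $F$ is $\pi_1(\spt\mu\cap(M_1\times F))\setminus N$, which is Borel because closed subsets of $M$ are $\sigma$-compact. We extend $G$ to $M_1$ by a constant.
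\end{proof}

Uniqueness follows by the usual averaging argument.

\begin{corollary}\label{unique}
Under conditions 1--5, \textbf{K} has exactly one solution, and so does \textbf{M}, up to equality $\mu_1$-almost everywhere.
\end{corollary}

\begin{proof}
The measures with marginals $\mu_1,\dots,\mu_m$ form a tight, weakly closed set, and $c$ is bounded and continuous. By Prokhorov's theorem, \textbf{K} has a solution $\mu$. If $\bar\mu$ is also a solution, then so is $\frac12(\mu+\bar\mu)$. By Theorem \ref{main} a single graph carries both measures, whence $\mu=(\mathrm{Id},G)_\#\mu_1=\bar\mu$. It follows that $G$ solves \textbf{M} and that the two problems have the same minimum value. Any solution $\bar G$ of \textbf{M} then satisfies $(\mathrm{Id},\bar G)_\#\mu_1=\mu$, so that $\bar G=G$ almost everywhere.
\end{proof}

\begin{remark}\label{weak}
Condition 5 served only to join $(a_i)_{i\in I}$ to $(b_i)_{i\in I}$ in $Y_{x_1,p}$ when $a$ and $b$ lie in the support of a solution. The theorem and its corollary hold whenever these particular geodesics exist. Their existence is what the argument in \cite{P0} takes for granted.
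\end{remark}

\section{Examples}

We first show that conditions 1--4 alone do not suffice, even for a polynomial cost on bounded convex domains. We then check that the main applications in \cite{P0} to Euclidean costs are unaffected.

\begin{example}[Condition 5 cannot be dropped]\label{counter}
Take $m=3$ and $n=2$. Identify $\mathbb{R}^2$ with $\mathbb{C}$, and denote the real inner product by a dot. Let
\[
M_1=\{|x|<1\},\quad M_2=\{|y|<5\},\quad
M_3=\{\tfrac12<\operatorname{Re}z<2,\ |\operatorname{Im}z|<3\},
\]
with the Euclidean metric, and let
\[
c(x,y,z)=-x\cdot y-x\cdot z^2-y\cdot z^3 .
\]
Then $D_xc=-y-z^2$ and $D_yc=-x-z^3$. Squaring is injective on the right half plane, so $c$ is $(1,3)$-twisted. The maps $D^2_{xy}c$, $D^2_{xz}c$ and $D^2_{yz}c$ are multiplication by $-1$, $-2z$ and $-3z^2$, so $c$ is $(1,3)$-non-degenerate. The Hessian in $y$ vanishes identically. Hence $T$ is multiplication by $(-3z^2)(-2z)^{-1}(-1)=-\frac32z$, and
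\[
T\langle\xi,\xi\rangle=-\tfrac32(\operatorname{Re}z)|\xi|^2<0\qquad(\xi\neq0).
\]
All of this holds on the closures of the domains as well.

Let $\mu_1$ be uniform on $M_1$. Let $\mu_2$ be uniform on the two points $y_s=-4s\ii$, and $\mu_3$ on the two points $z_t=1+2t\ii$, where $s,t=\pm1$. Every hypothesis of \cite[Theorem 3.1]{P0} is now satisfied. From $z_t^2=-3+4t\ii$ and $z_t^3=-11-2t\ii$ we get
\[
c(x,y_s,z_t)=3\operatorname{Re}x+4(s-t)\operatorname{Im}x-8st .
\]
This equals $3\operatorname{Re}x-8$ when $s=t$, and exceeds $3\operatorname{Re}x$ when $s\neq t$. Consequently every measure with the given marginals for which $s=t$ almost surely solves \textbf{K}. One such measure is
\[
\mu_1\otimes\tfrac12\big(\delta_{(y_1,z_1)}+\delta_{(y_{-1},z_{-1})}\big),
\]
which is not concentrated on a graph over $M_1$. The choice $s=t=\operatorname{sign}\operatorname{Re}x$ gives another, so uniqueness fails too.

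Condition 5 is indeed violated. The set $Y_{x,p}$ with $p=3$ contains $y_1$ and $y_{-1}$, but not their midpoint $0$, since $z^2=-3$ has no solution in $M_3$.
\end{example}

\begin{example}[Bi-linear costs and concave functions of the sum]
Let the $M_i$ be bounded convex domains in $\mathbb{R}^n$. Suppose that $c=\sum_{i\neq j}x_i^TA_{ij}x_j$, or that $c=h(\sum_kx_k)$ with $h\in C^2(\mathbb{R}^n)$ and $D^2h<0$. In both cases each level set of $D_{x_1}c(x_1,\cdot)$ is the intersection of $M_2\times\dots\times M_m$ with an affine subspace. Its projection $Y_{x_1,p}$ is convex, so condition 5 is automatic.

For the second cost the exchange argument is explicit. If $D_{x_1}c(a)=D_{x_1}c(b)$, then $\sum_ka_k=\sum_kb_k=:\sigma$, and
\[
\Delta_i(a,b)=h(\sigma+b_i-a_i)+h(\sigma+a_i-b_i)-2h(\sigma),
\]
which is negative unless $a_i=b_i$.
\end{example}

\begin{example}[Perturbations of concave functions of the sum]
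Let $c_0=h(\sum_kx_k)$ be as above, and let all the marginals have compact support in the open ball $B_R$ about the origin. Take $M_1=\dots=M_{m-1}=B_R$ and $M_m=B_{2mR}$, and let $c$ be sufficiently close to $c_0$ in $C^2(\overline M)$. For $c_0$ the tensor $T$ is block diagonal, with values of $D^2h$ as its blocks. By compactness, $T$ and $D^2_{x_1x_m}c$ are negative definite for $c$ too. As $M_m$ is convex, conditions 1--3 follow.

Let $a\in B_R^m$ and $(x_i)_{i\in I}\in B_R^{m-2}$, and put $z=a_m+\sum_{i\in I}(a_i-x_i)$. The closed ball of radius $R$ about $z$ lies in $M_m$. For $x_m$ on its boundary, the quantity
\[
\big[D_{x_1}c(a_1,x_2,\dots,x_m)-D_{x_1}c(a)\big]\cdot(x_m-z)
\]
is bounded above by a negative constant when $c=c_0$, uniformly in all the points chosen. It is therefore negative for $c$. By Brouwer's theorem, the bracket vanishes for some $x_m$ in the ball. Thus $Y_{a_1,D_{x_1}c(a)}=B_R^{m-2}$ for every $a$ in the support of a solution. By Remark \ref{weak}, Theorem \ref{main} and Corollary \ref{unique} apply to $c$ whenever $\mu_1$ satisfies condition 4.
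\end{example}

\end{document}
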